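\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\newcommand{\lift}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}

\title{A short proof of the Garaev--Konyagin theorem on
multiplicative decomposition of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garaev and Konyagin determined which intervals of fewer than $cp$
residues modulo a prime $p$ are nontrivial product sets, where $c>0$
is a very small absolute constant. We give a short self-contained
proof of their theorem, with $c=1/208$. In place of Bourgain's
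sum-product estimate and Freiman's theorem on small doubling, it uses
Parseval's identity and a count of points in triangles.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $\F_p$ be the field with $p$ elements. For
sets $\cA,\cB$ and a positive integer $k$ we write
$$
\cA\cB=\{ab;\ a\in\cA,\ b\in\cB\},\qquad
k\cA=\{a_1+\ldots+a_k;\ a_i\in\cA\}.
$$
The inverse of $n$ modulo $p$ is denoted by $n^*$.

A set with multiplicative structure is not expected to be a sum-set.
The best known instance is S\'ark\"ozy's conjecture~\cite{Sark} on
quadratic residues, proved by Kalmynin~\cite{Kal}. Arbitrary proper
subgroups of $\F_p^*$ were treated by Rudnev and Tyrrell~\cite{RT}.

This note concerns the dual question, raised by
Shparlinski~\cite[Section~8]{Shpr}: can an interval
$$
\cI=\{n+1,n+2,\ldots,n+N\}\pmod p
$$
be a product set? For $N<(p-1)/32$ he deduced from a sum-product
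estimate of Bourgain that $\cI=\cA\cB$, with $|\cA|,|\cB|\ge2$, forces
$|\cA||\cB|\le 32N$. Garaev and Konyagin~\cite{GK} then answered the
question for $N<cp$, with an absolute constant $c>0$. We keep their
terminology.

\begin{defin}
A nontrivial multiplicative decomposition of $\cS\subset\F_p$ is a
representation $\cS\setminus\{0\}=\cA\cB$ in which each of the sets
$\cA,\cB\subset\F_p$ has at least two elements.
\end{defin}

There are two basic examples. A set with $\cS=-\cS$ has the factor
$\{-1,1\}$, and for $p\ge5$ we have
$$
\{3^*-1,3^*,3^*+1\}=\{1,-2\}\cdot\{3^*,-2\cdot3^*\}\pmod p.
$$
The main result of~\cite{GK} says that, up to sign, these account for
all short intervals that decompose. We prove it in full, with an
explicit constant.

\begin{theorem}
\label{thm:main}
Let $\cI\subset\F_p$ be an interval with $|\cI|<p/208$, and let
$\cI\setminus\{0\}=\cA\cB$ be a nontrivial multiplicative
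decomposition. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $\cI=-\cI$, and $\cA$ or $\cB$ has the form $\{-r,r\}$
with $r\in\F_p$;
\item[\rm(ii)] $\cI\ne-\cI$, and $\cI=\pm\{3^*-1,3^*,3^*+1\}\pmod p$.
\end{itemize}
\end{theorem}

Every arithmetic progression in $\F_p$ is a dilate of an interval, so
the theorem extends to progressions, with $\{-2r,r,4r\}$ as the
exception in~(ii). The argument of~\cite{GK}, which was not designed
to give a good constant, requires $(269!)!\,c<0.1$. In the other
direction, \cite[Theorem~2]{GK} shows that $1/208$ cannot be replaced
by $1/2$.

We take two ideas from~\cite{GK}, which contains the only earlier
proof known to us. One is to exploit the inclusion
$(k\cA)\cB\subset k\cI$ for $k$ of order $p/N$, and the other is to
reduce the problem to the rational numbers. In~\cite{GK} this
reduction makes up most of the work. Bourgain's estimate, a dyadic
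pigeonhole argument, the Cauchy--Davenport theorem and Freiman's
$12/5$ theorem show that each factor is dense in a progression. Two
inductions over scales then express the elements of the factors as
fractions with bounded denominators.

Our reduction needs none of these steps. We lift to the integers the
multiplication table of $\cA$ and $\cB$, rather than the sets
themselves, replacing each entry $ab$ by its representative in
$\{n+1,\ldots,n+N\}$. Any two columns of the table define a set of
points in the plane. If these points were not collinear, then $|k\cA|$
would be at least of order $k^2|\cA|$, which is more than Parseval's
identity allows. The same is true for rows. It follows that the table
is a constant plus a matrix of rank one, and this is a decomposition
of an arithmetic progression in $\Q$.

\section{The problem over the rationals}

The following statement is \cite[Lemma~1]{GK}. As in that paper, we
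look at the two largest terms of the progression; a different
normalization shortens the calculation.

\begin{lemma}
\label{lem:Q}
Suppose that $\cP\setminus\{0\}=\cX\cY$, where $\cP\subset\Q$ is a
finite arithmetic progression and $\cX,\cY\subset\Q$ have at least two
elements each. If neither $\cX$ nor $\cY$ has the form $\{-r,r\}$,
then for some $r_1,r_2\in\Q$
$$
\cX=\{r_1,-2r_1\},\quad \cY=\{r_2,-2r_2\},\quad
\cP=\{-2r_1r_2,\,r_1r_2,\,4r_1r_2\}.
$$
\end{lemma}

\begin{proof}
Note that $0\notin\cX\cup\cY$. Divide each of $\cX,\cY$ by one of its
elements of largest absolute value, and rescale $\cP$ accordingly.
Then
$$
1\in\cX\cap\cY,\qquad \cX\cup\cY\subset\cP\subset[-1,1],
$$
and the terms of $\cP$ are $1,1-d,\ldots$ for some $d>0$. By
hypothesis, the sets $\cX'=\cX\setminus\{-1,1\}$ and
$\cY'=\cY\setminus\{-1,1\}$ are nonempty. For $x\in\cX'$, $y\in\cY'$
one of the terms $x,y,xy$ lies in $(0,1)$, so $1-d>0$. Hence
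$1-d=x_1y_1$ with $x_1\in\cX$, $y_1\in\cY$. Put $u=|x_1|$, $v=|y_1|$
and assume, by symmetry, that $u\le v$. From $uv=1-d$ we get
$0<1-u\le d$.

For any $y\in\cY'$ the number
$$
(1-u)(1-y)=(1-y)\pm(x_1-x_1y)
$$
is an integer multiple of $d$, because $1,y,x_1,x_1y\in\cP$. It lies
strictly between $0$ and $2d$, so it equals $d=1-uv$. Equivalently,
\begin{equation}
\label{eq:y}
y(1-u)=-u(1-v).
\end{equation}
Thus $\cY'$ has only one element $y$. Since $y\ne0$, we also see that
$v<1$ and $y<0$. Therefore $y_1\in\cY'$ and $y=y_1=-v$, after
which~\eqref{eq:y} gives $u=v$. We may now exchange the roles of $\cX$
and $\cY$, and we obtain $\cX'=\cY'=\{-u\}$.

The number $u$ lies strictly between the consecutive terms $u^2$ and
$1$ of $\cP$, so $u\notin\cX\cY$. Hence neither factor contains $-1$,
and
$$
\cX=\cY=\{1,-u\},\qquad \cP\setminus\{0\}=\{1,u^2,-u\}.
$$
The third term of $\cP$ is $2u^2-1$, which is nonzero as $u$ is
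rational. So $2u^2-1=-u$, whence $u=1/2$ and $\cP=\{1,1/4,-1/2\}$.
This is the assertion with $r_1=r_2=-1/2$.
\end{proof}

\section{Two counting facts}

The first fact is the usual bound for the number of large Fourier
coefficients. It is also a consequence of Vinogradov's estimate for
bilinear exponential sums, which was applied to decompositions of
intervals in~\cite[Section~8]{Shpr}.

\begin{lemma}
\label{lem:Parseval}
Let $\cS,\cY\subset\F_p$. If all elements of $\cS\cY$ have
representatives in one real interval of length $p/4$, then
$|\cS||\cY|\le 2p$.
\end{lemma}

\begin{proof}
The numbers $e^{2\pi i sy/p}$, where $s\in\cS$ and $y\in\cY$, lie on a
quarter of the unit circle. Each has projection at least $1/\sqrt2$ on
the bisector of this arc. By Parseval's identity,
$$
\frac{|\cS|^2|\cY|}{2}\le
\sum_{y\in\F_p}\Bigl|\sum_{s\in\cS}e^{2\pi i sy/p}\Bigr|^2=p|\cS|,
$$
and the bound follows.
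\end{proof}

The second fact is a weak planar case of an inequality of Matolcsi and
Ruzsa~\cite[Theorem~1.5]{MR}, whose proof also uses a triangulation.

\begin{lemma}
\label{lem:plane}
If a finite set $\cV\subset\R^2$ does not lie on a line, then for
every integer $k\ge3$
$$
|k\cV|\ge(|\cV|-2)\binom{k-1}{2}\ge\frac{(k-1)(k-2)}{6}\,|\cV|.
$$
\end{lemma}

\begin{proof}
If the convex hull of $\cV$ has $h$ vertices, cut it by diagonals into
$h-2$ triangles. Insert the other points of $\cV$ one at a time, each
time splitting a triangle that contains the new point into two or
three. We obtain at least $|\cV|-2$ nondegenerate triangles with
vertices in $\cV$ and with disjoint interiors.

The interior of a triangle with vertices $v_1,v_2,v_3$ contains the
$\binom{k-1}{2}$ distinct points $(j_1v_1+j_2v_2+j_3v_3)/k$, where
$j_1,j_2,j_3$ are positive integers with sum $k$. The numerators
belong to $k\cV$, which proves the first inequality. The second holds
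because $|\cV|\ge3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\cI$ be the reduction modulo $p$ of
$\cJ=\{n+1,\ldots,n+N\}\subset\Z$, where $N<p/208$. For $z\in\cI$ let
$\lift{z}$ be the representative of $z$ in $\cJ$. The main step is the
following statement.

\begin{lemma}
\label{lem:line}
If $\cI=\cX\cY$ with $\cX,\cY\subset\F_p$, then for any
$y_1,y_2\in\cY$ the set
$$
\cV=\{(\lift{xy_1},\lift{xy_2});\ x\in\cX\}\subset\R^2
$$
lies on a line.
\end{lemma}

\begin{proof}
Suppose that it does not. Then $y_1\ne0$, and so $|\cV|=|\cX|$. Put
$k=\lfloor p/(4N)\rfloor$. Then $k\ge52$, and $k\cJ$ lies in a real
interval of length $p/4$.

Every point of $k\cV$ is congruent modulo $p$ to $(sy_1,sy_2)$ for
some $s\in k\cX$. Its coordinates belong to $k\cJ$, so $s$ determines
the point. Hence $|k\cV|\le|k\cX|$. Moreover, $(k\cX)\cY\subset k\cI$,
so Lemma~\ref{lem:Parseval} applies with $\cS=k\cX$. Together with
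Lemma~\ref{lem:plane} and the bound $N\le|\cX||\cY|$, this gives
$$
\frac{(k-1)(k-2)}{6}\,N\le|k\cV||\cY|\le|k\cX||\cY|\le2p<8(k+1)N.
$$
Thus $k(k-51)<46$, which is false for $k\ge52$.
\end{proof}

Now let $\cI\setminus\{0\}=\cA\cB$ with $|\cA|,|\cB|\ge2$; in
particular, $0\notin\cA\cup\cB$. Put $\cA_0=\cA\cup\{0\}$ if
$0\in\cI$, and $\cA_0=\cA$ otherwise. Then $\cI=\cA_0\cB$, and
Lemma~\ref{lem:line} applies to these factors in either order.

Fix $b_0\in\cB$. The integers $t_a=\lift{ab_0}$, $a\in\cA_0$, are
distinct. For each $b\in\cB$ the points $(t_a,\lift{ab})$ are
collinear by Lemma~\ref{lem:line}, so there are $y_b,z_b\in\Q$ with
$$
\lift{ab}=t_ay_b+z_b\qquad(a\in\cA_0).
$$
The slopes $y_b$ are distinct. Indeed, if $y_b=y_{b'}$, then the
integer $\lift{ab}-\lift{ab'}$ does not depend on $a$. Neither does
its residue $a(b-b')$, and hence $b=b'$.

Take two different elements $a_1,a_2\in\cA_0$. The invertible linear
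map
$$
(y,z)\mapsto(t_{a_1}y+z,\ t_{a_2}y+z)
$$
sends the points $(y_b,z_b)$ to the points
$(\lift{a_1b},\lift{a_2b})$, which are collinear by
Lemma~\ref{lem:line}. So the points $(y_b,z_b)$ are collinear as well,
and $z_b=\rho y_b+\kappa$ for some $\rho,\kappa\in\Q$ independent of
$b$. With $x_a=t_a+\rho$ we arrive at
\begin{equation}
\label{eq:rank}
\lift{ab}=x_ay_b+\kappa\qquad(a\in\cA_0,\ b\in\cB),
\end{equation}
where both maps $a\mapsto x_a$ and $b\mapsto y_b$ are injective.

To return from $\Q$ to $\F_p$, we note that for every integer $m$
\begin{equation}
\label{eq:back}
x_{a'}=mx_a\ \Longrightarrow\ a'=ma,\qquad
y_{b'}=my_b\ \Longrightarrow\ b'=mb.
\end{equation}
Indeed, if $x_{a'}=mx_a$, then by~\eqref{eq:rank} the integer
$\lift{a'b}-m\lift{ab}$ does not depend on $b$. Neither does its
residue $(a'-ma)b$, and hence $a'=ma$. The second implication is
proved in the same way.

\bigskip

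Consider the sets of rational numbers
$$
\cX=\{x_a;\ a\in\cA\},\qquad \cY=\{y_b;\ b\in\cB\},\qquad
\cP=\cJ-\kappa.
$$
By~\eqref{eq:rank}, the progression $\cP$ consists exactly of the
products $x_ay_b$ with $a\in\cA_0$, $b\in\cB$. Taking $m=0$
in~\eqref{eq:back}, we see that $0\notin\cX\cup\cY$. If $0\in\cA_0$,
then $x_0y_b=\lift{0}-\kappa$ for all $b\in\cB$, which forces $x_0=0$.
Whether or not $\cI$ contains zero, we therefore have
$$
\cP\setminus\{0\}=\cX\cY.
$$

If $\cX$ or $\cY$ has the form $\{-r,r\}$, then so does $\cA$ or
$\cB$, by~\eqref{eq:back} with $m=-1$. It follows that $\cI=-\cI$, and
we are in case~(i).

Otherwise Lemma~\ref{lem:Q} and~\eqref{eq:back} with $m=-2$ give
$$
\cA=\{a,-2a\},\qquad\cB=\{b,-2b\},\qquad\cP=\{-2r,r,4r\},
$$
where $x_{-2a}=-2x_a$ and $r=x_ay_b$. So $N=3$ and
$\cI=\{-2h,h,4h\}$ with $h=ab$. Since consecutive terms of $\cP$
differ by $1$, formula~\eqref{eq:rank} yields
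$$
\lift{h}-\lift{-2h}=3r=\pm1.
$$
Thus $3h=\pm1$ in $\F_p$, and
$$
\cI=\{h-3h,\,h,\,h+3h\}=\pm\{3^*-1,3^*,3^*+1\}\pmod p.
$$
The elements of this interval have sum $\pm1$, whereas those of a
symmetric set have sum zero, as $p$ is odd. Hence $\cI\ne-\cI$, and we
are in case~(ii). Theorem~\ref{thm:main} is proved.

\end{document}
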